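\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SY}{\mathbb S}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calR}{\mathcal R}
\newcommand{\sa}{\mathsf a}
\newcommand{\sS}{\mathsf S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Minimal annuli with an Alexandrov embedded end]{Minimal annuli in $\SY^2\times\R$ with an Alexandrov embedded end}
\author{Claude}
\date{Autonomous unpublished manuscript}

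\begin{document}

\begin{abstract}
Hauswirth, Kilian and Schmidt proved that properly embedded minimal annuli in $\SY^2\times\R$ are foliated by circles. We classify all properly immersed minimal annuli with one Alexandrov embedded end, assuming nothing about the curvature or about the other end. They are parametrized by an annulus foliated by circles together with an arbitrary entire function. The function is a polynomial exactly when the second end is Alexandrov embedded too, and it vanishes exactly when the whole annulus is. In particular, proper Alexandrov embedded minimal annuli are foliated by circles. The proof rests on a subharmonic function built from the discs inscribed in the level curves, and on inverse scattering for the sinh-Gordon equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal annuli of $\SY^2\times\R$ which meet every slice $\SY^2\times\{y\}$ in a circle depend, up to isometries, on two parameters. Among them are the cylinder over a great circle, the unduloids of Pedrosa and Ritor\'e \cite{PR} and the helicoids of Rosenberg \cite{R}. The general member is due to Hauswirth \cite{H} and to Meeks and Rosenberg \cite{MRstable}. Its metric is $\cosh^2\omega\,|dz|^2$, where $\omega$ is one of the doubly periodic solutions of
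\begin{equation}\label{sinh}
\Delta\omega+\sinh\omega\cosh\omega=0
\end{equation}
found by Abresch \cite{Ab}. We keep the name given to these surfaces in \cite{HKS}.

\begin{definition}
An Abresch annulus is a properly embedded minimal annulus in $\SY^2\times\R$ whose horizontal sections are circles.
\end{definition}

Meeks and Rosenberg \cite{MRstable} conjectured that no other properly embedded minimal annuli exist. Hoffman and White \cite{HW} treated annuli containing a vertical line, and Hauswirth, Kilian and Schmidt \cite{HKS} proved the conjecture. By \cite{MRlam} their theorem covers all complete embedded minimal annuli. Their proof starts from the curvature estimate of \cite{MR} for embedded surfaces, deduces that $\omega$ is of finite type, and then deforms the spectral data. In $\SY^3$, related theorems hold for Alexandrov embedded tori \cite{Br2,HKS3}, where compactness provides the curvature bound. Immersed minimal annuli in $\SY^2\times\R$ are much more numerous, and those of finite type are studied in \cite{HKS1}.

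We weaken embeddedness in two ways at once: we ask for it on only one side of the surface, and at only one end. Recall that the height function of a properly immersed minimal annulus $X$ is a fibration over $\R$ with circles as fibres \cite[\S1]{HKS1}.

\begin{definition}
The annulus $X$ is Alexandrov embedded over an open interval $J$ if its part with heights in $J$ is the restriction to $\partial\calD$ of a proper immersion $\Phi:\calD\to\SY^2\times J$ of a connected $3$-manifold with boundary. For $J=\R$ we call $X$ Alexandrov embedded. If $J$ is a half-line, we call the corresponding end Alexandrov embedded.
\end{definition}

Embedded annuli and embedded ends have this property, since they separate $\SY^2\times J$.

\medskip
\noindent{\bf Main Theorem.} {\it Let $X$ be a properly immersed minimal annulus in $\SY^2\times\R$.
\begin{enumerate}
\item If $X$ is Alexandrov embedded, then it is an Abresch annulus.
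\item An end of $X$ is Alexandrov embedded if and only if it converges exponentially to an Abresch annulus. For every Abresch annulus $X^0$ there is a bijection $X\mapsto f_X$ from the set of properly immersed minimal annuli whose lower end converges exponentially to $X^0$ onto the set of all entire functions.
\item The function $f_X$ is zero if and only if $X$ is Alexandrov embedded. The following are equivalent: $f_X$ is a polynomial; both ends of $X$ are embedded; the upper end is Alexandrov embedded; $X$ has bounded curvature.
\end{enumerate}}
\medskip

Part (1) contains the theorem of \cite{HKS}, and its proof uses neither that theorem nor the estimate of \cite{MR}. The annuli with polynomial $f_X$ arise from $X^0$ by adding finitely many bubbletons. The simplest lie over the flat cylinder and correspond to the classical bubbletons (see Sterling and Wente \cite{SW}):
$$\tanh\frac\omega2=\frac{\sqrt{j^2-1}}{j}\,\frac{\cos jx}{\cosh(\sqrt{j^2-1}\,y)},\qquad j=2,3,\dots$$
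A transcendental $f_X$ gives an annulus with one embedded end and unbounded curvature, which is therefore not of finite type.

The first ingredient of the proof is the function $W=(\bar\kappa-k_g)\cosh\omega$. Here $k_g$ is the geodesic curvature of a level curve, and $\bar\kappa$ is that of the largest inscribed disc touching the curve at the given point. We show that $\Delta W\ge W$. The use of inscribed balls in a maximum principle comes from Andrews \cite{An} and Brendle \cite{Br1,Br2}, and the angle $\theta$ in our computation is the conformal angle of Doyle and Schramm (see \cite{LO}).

The main difficulty is to prove that $W$ is bounded when no curvature estimate is available. We show that a large $W$ would make $\calD$, outside a negligible set, a thin slab of thickness $2/W$. This thickness cannot decay at the rate forced by the growth of $W$. One step adapts the distance argument of Frankel \cite{F}, which also underlies the tubular neighbourhoods of \cite{MR,HKS}.

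The last ingredient is inverse scattering along the end. The Taylor coefficients of $f_X$ are residues of a Floquet solution, in analogy with Gasymov's theory \cite{Ga} of Hill operators with one-sided Fourier series. We prescribe them with the simple factors of Terng and Uhlenbeck \cite{TU}, applied in pairs as in the double commutation method \cite{GT}.

Section~\ref{sec:proof} summarizes the later sections and derives the Main Theorem from them.

\section{Proof of the Main Theorem}\label{sec:proof}

\noindent{\bf Section~\ref{sec:pairs}.} We parametrize the annulus conformally by $z=x+iy\in\C/\tau\Z$, with $y$ the height, and compute the derivatives of the invariants of two points on a level curve.

\smallskip
\noindent{\bf Section~\ref{sec:discs}.} We define $W\ge0$ and prove $\Delta W\ge W$ (Proposition~\ref{sub}). By Lemma~\ref{arc}, an arc of a level curve with small $\int W\,dx$ is simple and close to a circle.

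\smallskip
\noindent{\bf Section~\ref{sec:curv}.} On an Alexandrov embedded end $W$ is bounded (Theorem~\ref{bounded}). Consequently the end converges exponentially to an Abresch annulus (Corollary~\ref{converge}).

\smallskip
\noindent{\bf Section~\ref{sec:scat}.} To an annulus whose lower end converges to $X^0$ we attach complex numbers $a_1,a_2,\dots$, which vanish for $X^0$. They determine the annulus (Proposition~\ref{unique}). The series $f_X(u)=\sum a_nu^{n-1}$ is entire, and it is a polynomial if the curvature is bounded (Proposition~\ref{entire}). The facts needed about the spectrum of $X^0$ are in Appendix~\ref{app}.

\smallskip
\noindent{\bf Section~\ref{sec:bub}.} Every entire function occurs (Proposition~\ref{exist}). For a polynomial, the upper end also converges to an Abresch annulus (Proposition~\ref{poly}).

\smallskip
\noindent{\bf Proof of the Main Theorem.}
(1) By Theorem~\ref{bounded} the function $\calB(y)=\int_0^\tau W\,dx$ is bounded on $\R$. Since $\calB''\ge\calB\ge0$, it vanishes. By Lemma~\ref{arc} every level curve is a circle traversed once.

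(2) One implication is Corollary~\ref{converge}. Conversely, an end which converges to an Abresch annulus has simple level curves far out, so it is embedded. The map $X\mapsto f_X$ is bijective by Propositions~\ref{entire}, \ref{unique} and~\ref{exist}.

(3) If $f_X=0$, then $X=X^0$. If $X$ is Alexandrov embedded, then by (1) its solution $\omega$ is periodic in $y$. So is the solution $\omega^0$ of $X^0$. Their difference is almost periodic and tends to zero, hence $X=X^0$. If $f_X$ is a polynomial, both ends are embedded by Proposition~\ref{poly}, and in particular the upper end is Alexandrov embedded. This in turn gives bounded curvature by Corollary~\ref{converge}, and bounded curvature makes $f_X$ a polynomial by Proposition~\ref{entire}. \qed

\section{Pairs of points on a level curve}\label{sec:pairs}

\noindent{\bf Conformal parametrization.}
By \cite[\S1]{HKS1} a properly immersed minimal annulus has a conformal parametrization $X(z)=(G(z),y)$ on $\C/\tau\Z$ with $\tau>0$. There are a real function $\omega$ and a positive orthonormal frame $(T,N)$ of $\SY^2\subset\R^3$ along $G$ such that, with
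$$c=\cosh\omega,\qquad s=\sinh\omega,\qquad \nu=\tanh\omega,$$
we have $G_x=cT$, $G_y=sN$ and
\begin{equation}\label{frame}
(T+iN)_x=i\omega_y(T+iN)-cG,\qquad (T+iN)_y=-i\omega_x(T+iN)-isG.
\end{equation}
The compatibility condition is \eqref{sinh}, and $\omega$ determines $G$ up to a rotation. On the cylinder, $\nabla$, $\Delta$ and discs refer to the flat metric. The induced metric is $c^2|dz|^2$, the level curves have geodesic curvature $k_g=-\omega_y/c$, and the principal curvatures are $\pm\sa$ with
$$\sa=|\nabla\omega|/c^2=|\nabla\nu|.$$

Let $\omega^0$ be a bounded $\tau$-periodic solution of \eqref{sinh}. A $\tau$-periodic solution $\omega$ on a half-plane $y<Y$ is \emph{asymptotic to} $\omega^0$ if $\omega-\omega^0=O(e^{\e y})$ as $y\to-\infty$, for some $\e>0$. By elliptic estimates the derivatives then decay at the same rate. By \eqref{frame}, after a unique rotation the two frames differ by $O(e^{\e y})$ on vertical strips. One of them is then $\tau$-periodic if and only if the other is. This is what we mean by \emph{exponential convergence} of the lower end. Upper ends are treated in the same way.

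\medskip
\noindent{\bf The conformal angle.}
Consider two points $(x,y)$ and $(x',y)$ with $r=|G'-G|>0$. A prime on a quantity means that the roles of the two points are exchanged. Put
$$\zeta=t+i\kappa=\frac2{r^2}\langle G',T+iN\rangle,\qquad\text{so that}\qquad 1+t^2+\kappa^2=\frac4{r^2}.$$
Thus $\zeta$ is a stereographic coordinate of $G'$ with pole $G$. Its imaginary part $\kappa$ is the geodesic curvature of the circle through $G'$ which is tangent to the level curve at $G$. The reflection $\calR$ of $\R^3$ exchanging $G$ and $G'$ maps $T+iN$ to $T+iN-\zeta(G'-G)$. Define the angle $\theta=\theta'$ by
$$T'+iN'=-e^{-i\theta}\,\calR(T-iN).$$
It is the angle at $G'$ between that circle and the level curve. Finally set
$$Z=\omega_y+c\kappa,\qquad V=\omega_x+st,\qquad \Omega=cc'/r^2 .$$
The functions $Z=c(\kappa-k_g)$ and $\theta$ extend smoothly by zero to the diagonal $x=x'$.

\begin{lemma}
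As functions of $(x,x',y)$ these quantities satisfy
\begin{gather}
\zeta_x=i\omega_y\zeta+\tfrac c2(1+\zeta^2),\quad
\zeta_{x'}=-\tfrac{2c'}{r^2}e^{-i\theta},\quad
\zeta_y=-i\omega_x\zeta+\tfrac{is}2(1-\zeta^2)+\tfrac{2is'}{r^2}e^{-i\theta},\label{dzeta}\\
\theta_x=-Z,\qquad\theta_{x'}=-Z',\qquad\theta_y=V+V',\label{dtheta}\\
\kappa_x=tZ,\quad Z_{x'}=2\Omega\sin\theta,\quad V_{x'}=-2\Omega\nu\cos\theta,\quad Z_y+V_x=2\Omega\nu'\cos\theta,\label{dZ}\\
\theta_{xx}+\theta_{x'x'}+\theta_{yy}=\bigl(\re(e^{i\theta}\zeta^2)+4\Omega\nu\nu'\bigr)\sin\theta.\label{laptheta}
\end{gather}
\end{lemma}

\begin{proof}
A tangential displacement $v$ of $G'$ changes $\zeta$ by $2r^{-2}\langle v,\calR(T+iN)\rangle$, and $\calR(T+iN)=-e^{-i\theta}(T'-iN')$. This gives the terms of \eqref{dzeta} containing $\theta$. The others follow from \eqref{frame} and $4\langle G,G'\rangle/r^2=|\zeta|^2-1$.

The definition of $\theta$ gives $\zeta'=-e^{-i\theta}\bar\zeta$. Differentiating this relation with \eqref{dzeta} yields \eqref{dtheta} on the dense set where $\zeta\ne0$. Real and imaginary parts of \eqref{dzeta}, together with \eqref{sinh}, give \eqref{dZ} and also
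$$V_y-Z_x=-t\kappa+2\Omega\nu\nu'\sin\theta.$$
By \eqref{dtheta}, the left side of \eqref{laptheta} is the sum of this expression and its primed version. It remains to note that $t\kappa+t'\kappa'=\frac12\im(\zeta^2+e^{-2i\theta}\bar\zeta^2)=-\re(e^{i\theta}\zeta^2)\sin\theta$.
\end{proof}

\section{Inscribed discs}\label{sec:discs}

In this section and the next, $X$ is Alexandrov embedded over $J$. We give $\calD$ the metric pulled back by $\Phi$. Its height function $h$ is a fibration, and the fibre $D_y$ is a compact connected surface of curvature one bounded by the level curve. Reversing $x$ if necessary, we assume that $N$ points into $D_y$.

For $\kappa_1\in\R$ let $O_{\kappa_1}(x,y)\subset\SY^2$ be the open round disc whose boundary passes through $G(x,y)$ with inner normal $N$ and geodesic curvature $\kappa_1$. We call it \emph{inscribed} if the local inverse of $\Phi$ at the boundary point $x$ extends to a lift of this disc into the interior of $D_y$. This holds for large $\kappa_1$, and it forces $\kappa_1\ge k_g$. Hence there is a largest inscribed disc $O(x,y)$. Denote the curvature of its boundary by $\bar\kappa(x,y)$ and put
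$$W=c\,(\bar\kappa-k_g)=\omega_y+c\bar\kappa\ge0.$$

\begin{proposition}\label{sub}
The function $W$ is locally semiconvex, and $\Delta W\ge W$ as measures. Near almost every point of $\{W>0\}$ we have $W=Z(x,\xi(x,y),y)$ for a smooth function $\xi$ with $\theta(x,\xi,y)=0$ and $Z'>0$. There, with $q=Z/Z'$, the quotient $Q=\Delta W/W$ satisfies
\begin{gather}
Q\ge 1+2t^2+\frac4{r^2}\bigl(\cosh(\omega+\omega')-1\bigr)+\frac{2\Omega(q-1)^2}q,\label{Q1}\\
Q\ge\frac{2\Omega}q\,(q\nu+\nu')^2.\label{Q2}
\end{gather}
\end{proposition}

\begin{proof}
Fix $(x_0,y_0)$ and extend $\calD$ slightly across its boundary. The lift of $O(x_0,y_0)$ extends to the closed disc, and $\Phi$ is injective on a neighbourhood $U$ of this compact set. Let $S\ni x_0$ be a small compact neighbourhood of the set of parameters at which the lift touches $\partial D_{y_0}$. For $(x,y)$ near $(x_0,y_0)$, small $\delta>0$ and $\kappa_1>\bar\kappa(x_0,y_0)-\delta$, the disc $O_{\kappa_1}(x,y)$ lifts to $U$ and can meet $\partial D_y$ only at parameters in $S$. It is inscribed exactly when it misses these points. So near $(x_0,y_0)$
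$$W(x,y)=\max_{x'\in S}Z(x,x',y).$$
Therefore $W$ is locally semiconvex. It is twice differentiable almost everywhere, and the singular part of its Hessian is nonnegative.

Consider a point where $W$ is twice differentiable. If $W=0$ there, the point is a minimum and $\Delta W\ge0$. If $W>0$, a maximizing $x'$ differs from $x$. The disc touches the curve at $x'$ from the inner side, so $\theta=0$. By \eqref{dZ} we have $\bar\kappa_x=tW$. This determines $\zeta$, so $x'$ is unique. From \eqref{dtheta} and \eqref{dZ} we get
$$Z_{x'x}=-2\Omega Z,\qquad Z_{x'x'}=-2\Omega Z',\qquad Z_{x'y}=2\Omega\theta_y .$$
The function $W-Z\ge0$ has a nonnegative Hessian in $(x,x')$ at this zero. Its mixed derivative is not zero, so $Z'>0$. The maximum is thus unique and nondegenerate. This gives the function $\xi$, and $\xi_x=-q$, $\xi_y=\theta_y/Z'$.

Differentiating \eqref{laptheta} in $x$ at $\theta=0$ gives $Z_{xx}+Z_{x'x'}+Z_{yy}=(t^2-\kappa^2+4\Omega\nu\nu')Z$. Since $\Delta W=Z_{xx}+Z_{yy}+Z_{x'x}\xi_x+Z_{x'y}\xi_y$, we obtain
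$$Q=t^2-\kappa^2+4\Omega\nu\nu'+2\Omega\Bigl(q+\frac1q+\frac{\theta_y^2}{ZZ'}\Bigr).$$
Now \eqref{Q1} follows from $4\Omega(1+\nu\nu')=(1+t^2+\kappa^2)\cosh(\omega+\omega')$. For \eqref{Q2} use $t^2-\kappa^2\ge-4\Omega/(cc')$ and
$$q^2+1+2q\Bigl(\nu\nu'-\frac1{cc'}\Bigr)=(q\nu+\nu')^2+\Bigl(\frac qc-\frac1{c'}\Bigr)^2.$$
In particular $Q\ge1$, which proves $\Delta W\ge W$.
\end{proof}

On $\{W>0\}$ we may now regard $Q$, $t=\bar\kappa_x/W$ and $V=\omega_x+st$ as functions of $(x,y)$, defined almost everywhere. The next inequality is a linearized form of the concavity of $1/W$ on a thin slab.

\begin{proposition}\label{slab}
There is an absolute constant $C$ such that, for every $\Lambda>0$,
$$3\Lambda\,(W_y+\partial_xV)\le\Delta W+\tfrac32\Lambda^2W+C\Lambda\bigl(|\omega_y|\sqrt Q+cQ\bigr)$$
as measures on $\{W>3\Lambda\}$.
\end{proposition}

\begin{proof}
The difference $V-\nu W_x/W$ is locally Lipschitz. So the singular part of $\partial_xV$ is at most $1/W$ times that of $\Delta W$, and the inequality holds for the singular parts.

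By \eqref{dZ} the density of $W_y+\partial_xV$ is $\Gamma=2\Omega(\nu'+q\nu)$. Let $\delta=1/100$. If $|q-1|\ge\delta$, then $|\Gamma|\le2\Omega(1+q)\le CQ$ by \eqref{Q1}. Otherwise $\Gamma^2\le2(1+\delta)\Omega Q$ by \eqref{Q2}. We have
$$c'/c\le e^{|\omega+\omega'|}\le1+\delta+C(\cosh(\omega+\omega')-1),$$
so \eqref{Q1} gives $4\Omega\le(1+\delta)c^2\kappa^2+Cc^2Q$. In both cases $|\Gamma|\le\frac34|c\kappa|\sqrt Q+CcQ$. Finally $c\kappa=W-\omega_y$ and $\frac94\Lambda W\sqrt Q\le WQ+\frac32\Lambda^2W$.
\end{proof}

\noindent{\bf Arcs with small $\int W\,dx$.}

\begin{lemma}\label{arc}
Fix $y$ and an interval $I=[x_0,x_1]$ with $|I|<\tau$ and $\beta=\int_IW\,dx\le1$. Then $G$ is injective on $I$, and $|\theta|\le\beta$ on $I\times I$. Moreover $G(I)$ lies on a bi-Lipschitz image of a round circle, with an absolute constant. In particular, for $x,x'\in I$ and $0<\delta<1/2$,
\begin{equation}\label{chord}
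\int_Ic\,dx\le C,\qquad Cr\ge\min\{|x-x'|,\,|I|-|x-x'|\},\qquad\int_{I\cap\{r\ge\delta\}}\frac{c'}r\,dx'\le C\log\frac1\delta .
\end{equation}
\end{lemma}

\begin{proof}
We use the positively oriented stereographic coordinate $w=-t+i\kappa$ with pole $G(x_0)$. By \eqref{dzeta} the curve $w(x)$ comes from $\re w=-\infty$, and its tangent makes the angle $\theta(x_0,x)$ with the real axis.

Call $b\in(x_0,x_1]$ \emph{good} if for all $x\in(x_0,b]$ the following hold: $G(x)\ne G(x_0)$; $|\theta(x_0,x)|<\pi/2$; and the vertical ray above $w(x)$ lifts to a path in $D_y$ from $x$ to $x_0$ which meets $\partial D_y$ only at its endpoints. Near $x_0$ the rays are almost semicircles of small radius in $\SY^2$, so values close to $x_0$ are good. The paths are transverse to $\partial D_y$ at both ends, so goodness is an open condition. Let $b$ be the supremum of the good values. We show that $b$ is good, which forces $b=x_1$.

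Over $(x_0,b)$ the curve is a graph. Let $\Pi=\{\re w<\sup_{x<b}\re w(x)\}$, and let $H\subset\Pi$ be the region above the graph. The lifted rays form a lift of $H$. For $x\in(x_0,b)$ the set $O(x,y)\cap\Pi$ is connected. Consider its subset of those points of $H$ at which the lifts of $H$ and of $O(x,y)$ agree. This subset is open and nonempty. It is also closed, since the lift of $O(x,y)$ avoids $\partial D_y$. So it is all of $O(x,y)\cap\Pi$. We conclude:

\smallskip
$(*)$ \emph{If $w_*$ is a limit of points of $H$ whose lifts tend to $\partial D_y$, then $w_*\notin O(x,y)$.}
\smallskip

\noindent In particular $Z(x,x')\le W(x)$ for $x\in(x_0,b)$ and $x'\in[x_0,b)$. For $x_0\le x<x'<b$, \eqref{dtheta} now gives
$$\theta(x,x')=\int_x^{x'}Z(u,x')\,du\le\beta,\qquad\theta(x,x')=-\int_x^{x'}Z(u,x)\,du\ge-\beta .$$

If $G(b)=G(x_0)$, the spherical lengths of the rays tend to zero as $x\to b$. Then $b$ and $x_0$ are the same point of $D_y$, contrary to $|I|<\tau$. Suppose next that the limit of the lifted rays touches $\partial D_y$ over a point $w_*$ strictly above $w(b)$. By $(*)$ the function $Z$ formed with the fixed second point $w_*$ is at most $W$. By \eqref{dzeta} and \eqref{dtheta}, $-Z$ is the turning rate of the curve in the coordinate $1/(w-w_*)$, that is, the derivative of $\arg w_x-2\arg(w-w_*)$. Along the arc $\arg(w-w_*)$ increases by $\pi/2$. Hence $\beta\ge\int Z\,dx\ge\pi-\beta$, which is false. So $b$ is good.

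Thus $w(I)$ is the graph of a function $g$ with slope at most $\tan1$. Extend $g$ to $\R$ with the same bound. The shear $u+iv\mapsto u+i(v-g(u)+g(0))$ maps the graph to a line. It is bi-Lipschitz and fixes $0$, so it is bi-Lipschitz for the chordal metric as well. The estimates \eqref{chord} follow from those for a circle and from $c\ge1$.
\end{proof}

\section{Curvature estimate for Alexandrov embedded ends}\label{sec:curv}

\noindent{\bf Local estimates.}
We use Shafrir's inequality \cite{Sh}: if $-\Delta u=ve^u$ on the unit disc and $\frac14\le v\le\frac12$, then $u(0)+C_1\inf u\le C_2$, with absolute constants $C_1>0$ and $C_2$.

\begin{lemma}\label{local}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If $M\ge\max\{2,1/\tau\}$ and $W\le M$ for $|y-y_0|\le1/M$, then $\sa\le CM\log M$ at height $y_0$.
\item For any solution of \eqref{sinh}, if $K\ge2$ and $\sa\le K$ on the disc of radius $1/K$ about $z_0$, then $|\omega(z_0)|\le C\log K$.
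\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $\sa\ge2M$ somewhere at height $y_0$. Let $z_*=x_*+iy_*$ maximize $\sa\cdot(1/M-|y-y_0|)$ and put $K=\sa(z_*)$. It suffices to bound $K$. On the disc of radius $1/K$ about $z_*$ we have $W\le M$ and $\sa\le2K$, and this disc contains the intrinsic disc of the same radius.

We claim that $c(z_*)\le C$. Otherwise take a sequence of counterexamples and rescale by $K$. A subsequence converges to a minimal disc with principal curvatures $\pm1$ and horizontal tangent plane at its centre. Its height is a nonconstant harmonic function, so this critical point has nonzero index and persists on the approximating surfaces. But they have no horizontal tangent plane.

Since $|\nabla\nu|\le2K$, elliptic estimates now give $c\le C$ and $|\nabla^2\omega|\le CK^2$ on a disc of radius $1/(CK)$. So there is a square centred at $z_*$, with side $\delta=\e_0/K$ and absolute $\e_0$, on which $c\le C$ and either $|\omega_x|\ge K/2$ or $|\omega_y|\ge K/2$ throughout.

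Let $\ell=\e/M$ with $\e=\e_0/100$. We may assume $\delta\le\ell$. On each level of the square we apply Lemma~\ref{arc} to $I=[x_*-2\ell,x_*+5\ell]$, with $\beta\le7\e$. For $x$ in the square and $x'\in I'=[x_*+\ell,x_*+4\ell]$ we have $r\ge\ell/C$. Recall that $|t|,|t'|,|\kappa|\le2/r$.

If $|\omega_y|\ge K/2$, we integrate $\theta_x=-\omega_y-c\kappa$ along a horizontal side and get $\e_0/2\le14\e+C\delta/\ell$. If $|\omega_x|\ge K/2$, we average
$$\theta_y=\omega_x(x,y)+\omega_x(x',y)+st+s't'$$
over $x'\in I'$ with a smooth bump function. By \eqref{chord} and Jensen's inequality the mean of $|\omega|$ on $I$ is at most $C\log(1/\ell)$. After an integration by parts in the second term, \eqref{chord} bounds the averages of the last three terms by $C\ell^{-1}\log(1/\ell)$. Integration along a vertical side gives $\e_0/2\le14\e+C\delta\ell^{-1}\log(1/\ell)$. In both cases $K\le CM\log M$.

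(2) By symmetry assume $\omega(z_0)\ge2$. Then $\omega\ge1$ on the disc of radius $\delta=1/(5K)$. The function $u(z)=2\omega(z_0+\delta z)+2\log\delta$ solves $-\Delta u=\frac12(1-e^{-4\omega})e^u$, and $u\ge2\log\delta$. Shafrir's inequality gives the claim.
\end{proof}

\noindent{\bf The global estimate.}

\begin{theorem}\label{bounded}
The function $W$ is bounded near infinity on every Alexandrov embedded end.
\end{theorem}

\begin{proof}
By reflection we consider an upper end. Since $W$ is subharmonic, it suffices to bound $\calB(y)=\int_0^\tau W\,dx$. Suppose that $\calB$ is unbounded. As $\calB''\ge\calB$, we may translate in $y$ so that $[0,\infty)\subset J$, and $\calB\ge2$ and $\calB'\ge\calB/2$ on $[0,\infty)$.

\smallskip
\emph{Step 1. Choice of a strip.} Fix a large exponent $p$. For large $Y$ let $y_0$ maximize $\calB(y)(Y-y)^p$ on $[0,Y]$, and put
$$\rho=Y-y_0,\qquad B=\calB(y_0),\qquad F(y)=B\rho^p(Y-y)^{-p}.$$
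Then $\rho\le2p$, so $B\to\infty$ as $Y\to\infty$. Also $B\rho^p\ge\calB(Y-1)\ge1$. On $[0,Y)$ we therefore have $\calB\le F$ and $(Y-y)^{-1}\le F^{1/p}$.

The mean value inequality gives $W\le CF^{1+1/p}$ on $[1,Y)$. By Lemma~\ref{local},
\begin{equation}\label{weight}
\sa\le\calK:=C_0F^{1+2/p}\ \text{ on }[2,Y),\qquad|\omega|\le C\log\calK\ \text{ on }[3,Y).
\end{equation}
Here $C_0$ is independent of $Y$ and may be taken as large as we wish. The function $\psi=1/\calK$ is a multiple of $(Y-y)^{p+2}$. For large $C_0$ it satisfies
$$\psi\le\min\{1,Y-y\}/C_0,\qquad|\psi'|\le\tfrac1{10},\qquad\psi\psi''\ge\tfrac12\psi'^2>0.$$

\emph{Step 2. A collar.} Let $d$ be the distance to the boundary in $\calD$. We claim that, for an absolute $\e>0$, we have $d\ge\e\psi(h)$ on the cut locus of $\partial\calD$ at heights in $[3,Y)$.

On compact sets the cut locus keeps a positive distance from the boundary. So the claim holds at heights in $[3,4]$ if $C_0$ is large, and it holds at heights close to $Y$. If it fails, $d/\psi(h)$ attains a minimum $\e'<\e$ on this part of the cut locus, at a point $o$ with $4<h(o)<Y$.

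By \eqref{weight}, $o$ is not a focal point. It is therefore reached by two distinct minimizing geodesics. Let $d_1,d_2$ be the distances to small pieces of $\partial\calD$ around their feet. They are smooth near $o$. The Riccati equation gives $|\nabla^2d_j|\le C\calK$. It also gives $\Delta_\calD d_j\le0$, because $\partial\calD$ is minimal and $\mathrm{Ric}\ge0$.

Near $o$ the set $S=\{d_1=d_2\}$ is a smooth surface. The normal geodesic from the first piece to a point of $S$ contains a cut point, and $d_1/\psi(h)$ increases along it. So $d_1-\e'\psi(h)$ has a local minimum on $S$ at $o$. Hence, for some $\gamma\in\R$, the function
$$\gamma d_1+(1-\gamma)d_2-\e'\psi(h)$$
is critical at $o$, with nonnegative Hessian on $T_oS$. Since $\nabla d_1$ and $\nabla d_2$ are unit vectors and $|\e'\psi'|<1$, we have $0<\gamma<1$.

Let $e$ be the unit normal of $S$. From $\nabla^2d_j(\nabla d_j,\cdot)=0$ we get
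$$\operatorname{tr}_S\nabla^2d_j\le-\nabla^2d_j(e,e)\le C\calK|\nabla^Sd_j|^2.$$
Moreover $\nabla^Sd_j=\e'\psi'\nabla^Sh$ at $o$, and $\nabla^2h=0$. Therefore
$$0\le\e'\bigl(C\e'\psi'^2/\psi-\psi''\bigr)|\nabla^Sh|^2 .$$
For small $\e$ the bracket is negative, so $\nabla^Sh=\nabla^Sd_1=0$. Then the first geodesic is vertical and $\partial\calD$ has a horizontal tangent plane. This contradiction proves the claim.

\smallskip
\emph{Step 3. Integral bounds.} We write $A\lesssim A'$ if $A\le CB^{m/p}A'$, where $m$ is an absolute constant and $C$ is independent of $Y$. Thus $1/\rho\lesssim1$ and $\log B\lesssim1$. For $|y-y_0|\le3\rho/4$ we have $W\lesssim B$, $\calK\lesssim B$ and $|\omega|\lesssim1$.

By the Gauss--Bonnet formula, $D_y$ has area at most $2\pi+\int_0^\tau\omega_y\,dx$. Integrating in $y$, we find that the part of $\calD$ with $|h-y_0|\le3\rho/4$ has volume $\lesssim1$. By Step 2 the normal exponential map is injective up to distance $\e\psi/2$, with Jacobian at least $1/2$. So the annulus has area $\lesssim B$ over $|y-y_0|\le\rho/2$.

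From now on double integrals are taken over $|y-y_0|\le\rho/4$. We have
\begin{equation}\label{int}
\iint(c^2+|\nabla\omega|^2)\lesssim B,\qquad\iint\Delta W\lesssim B,\qquad\iint_{W<L}|\nabla W|^2\lesssim LB\quad\text{for }L\lesssim B.
\end{equation}
The first bound follows from the area bound, after multiplying \eqref{sinh} by $\omega$ and a cutoff in $y$. The second follows from $\calB\le F$ and convexity, and it holds on $|y-y_0|\le\rho/2$ too. The third is obtained by integrating
$$\tfrac12\Delta(L-W)_+^2=1_{\{W<L\}}|\nabla W|^2-(L-W)_+\Delta W$$
against a cutoff in $y$. In particular $\iint|\nabla W|^2\lesssim B^2$.

\smallskip
\emph{Step 4. Removing the exceptional set.} Define
\begin{gather*}
\phi_1=\min\{1,(B^{-9/10}W-1)_+\},\qquad\phi_2=(\phi_1-B^{-3/4}c)_+,\\
\phi(x,y)=\min_{u}\bigl\{\phi_2(u,y)+B^{1/3}|x-u|\bigr\}.
\end{gather*}
Then $\phi$ is continuous, $0\le\phi\le\phi_2\le1$ and $|\phi_x|\le B^{1/3}$. The difference $\phi_2-\phi$ is at most the oscillation of $\phi_2(\cdot,y)$ within distance $B^{-1/3}$. By \eqref{int} and the Cauchy--Schwarz inequality,
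$$\iint(\phi_1-\phi)\le B^{-3/4}\iint c+2B^{-1/3}\iint|\partial_x\phi_2|\lesssim B^{-1/4}+B^{-1/3}(B^{1/10}+B^{1/4})\lesssim B^{-1/12}.$$
Since $\phi_1=1$ where $W\ge2B^{9/10}$, it follows that
$$\iint(1-\phi)|W_y|\lesssim B^{19/20}+B^{23/24}.$$
On the support of $\phi$ we have $W\ge B^{9/10}$ and $c\le B^{3/4}$. So the integral of $Q$ over this support is $\lesssim B^{1/10}$. Using $t^2\le Q$ we get
$$\iint\phi\,\bigl(|\omega_y|\sqrt Q+cQ\bigr)\lesssim B^{17/20},\qquad\iint|\phi_x||V|\lesssim B^{\frac13+\frac12+\frac1{20}}.$$

Take $\Lambda=p/\rho\lesssim1$ and a smooth $\eta\ge0$ supported in $(-\frac14,\frac14)$. For large $Y$ we may integrate Proposition~\ref{slab} against $\eta(\frac{y-y_0}\rho)\,\phi$. We integrate $\partial_xV$ by parts. The estimates above, with $\Delta W\ge0$, give
\begin{equation}\label{ode}
\int\eta\Bigl(\frac{y-y_0}\rho\Bigr)\bigl(\calB''-3\Lambda\calB'+\tfrac32\Lambda^2\calB\bigr)\ge-CB^{\frac{23}{24}+\frac mp}.
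\end{equation}

\emph{Step 5. Conclusion.} As $m$ is absolute, we may assume that $p>\max\{2,24m\}$. The convex functions $b_Y(u)=\calB(y_0+\rho u)/B$ satisfy $0\le b_Y\le(1-u)^{-p}$ and $b_Y(0)=1$. Along a sequence $Y\to\infty$ they converge on $(-\frac14,\frac14)$ to a convex function $b$ with the same properties. By \eqref{ode},
$$b''\ge3pb'-\tfrac32p^2b .$$
Since $(1-u)^{-p}$ touches $b$ from above at $0$, we have $b'(u)\to p$ as $u\to0$. Hence $b''\ge\frac32p^2-o(1)$ near $0$. But $(1-u)^{-p}$ has second derivative $p(p+1)<\frac32p^2$ at $0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{converge}
An Alexandrov embedded end has bounded curvature and converges exponentially to an Abresch annulus.
\end{corollary}

\begin{proof}
We treat an upper end. Theorem~\ref{bounded} and $\Delta W\ge W$ give $W=O(e^{-y})$. By Lemma~\ref{local} and elliptic estimates, $\omega$ is bounded with all its derivatives. Taylor expansion gives $\theta(x,x+u,y)=\frac16c\,(k_g)_xu^2+O(u^3)$, while $|\theta|\le Cue^{-y}$ by Lemma~\ref{arc}. Taking $u=e^{-y/2}$ we find $(k_g)_x=O(e^{-y/2})$.

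Put $\vartheta=\arctan\sinh\omega$, so that $\vartheta_y=-k_g$. By interpolation $\vartheta_{xy}$ and its derivatives decay exponentially. Hence $\vartheta_x(\cdot,y)$ converges exponentially in $C^1$ to the derivative of a periodic function $\vartheta_1(x)$. At a critical point $x_0$ of $\vartheta_1$, the function $v(y)=\omega(x_0,y)$ satisfies
$$v''+\cosh v\,\bigl(\sinh v+\vartheta_1''(x_0)\bigr)=O(e^{-\e y}).$$
The unperturbed equation has a proper potential whose only critical point is a nondegenerate minimum. Its solutions are periodic, and on compact sets the differential of its flow grows at most linearly in time. By variation of constants, $v$ converges exponentially to a periodic solution $v^0$.

So $\vartheta$ converges exponentially to $\arctan\sinh v^0(y)+\vartheta_1(x)-\vartheta_1(x_0)$. The corresponding function $\omega^0$ is doubly periodic. It is a limit of translates of $\omega$, so it solves \eqref{sinh}. Its immersion has period $\tau$, and its level curves have constant curvature. By \eqref{chord} these circles are traversed once.
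\end{proof}

\section{Scattering data of an end}\label{sec:scat}

\noindent{\bf The linear system.}
For a solution $\omega$ of \eqref{sinh} and $\lambda\in\C^*$, the system $d\psi+\alpha_\lambda\psi=0$ with
\begin{equation}\label{lax}
\alpha_\lambda=\frac14\begin{pmatrix}2\omega_z&i\lambda^{-1}e^\omega\\ie^{-\omega}&-2\omega_z\end{pmatrix}dz+\frac14\begin{pmatrix}-2\omega_{\bar z}&ie^{-\omega}\\i\lambda e^\omega&2\omega_{\bar z}\end{pmatrix}d\bar z
\end{equation}
is integrable \cite[\S1]{HKS1}. Let $P(z,z')\in\mathrm{SL}_2(\C)$ be its transfer matrix from $z'$ to $z$, which is unitary for $|\lambda|=1$. Let $M(z)=P(z+\tau,z)$ be the monodromy.

For small $\lambda$ we put $k=1/(4\sqrt\lambda)$ and $\psi=\operatorname{diag}(\delta,\delta^{-1})\hat\psi$ with $\delta^2=4ke^\omega$. In this \emph{$k$-gauge} the system reads
\begin{equation}\label{kgauge}
-\hat\psi_z=\begin{pmatrix}\omega_z&ik\\ik&-\omega_z\end{pmatrix}\hat\psi,\qquad-\hat\psi_{\bar z}=\frac i{16k}\begin{pmatrix}0&e^{-2\omega}\\e^{2\omega}&0\end{pmatrix}\hat\psi .
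\end{equation}
The term with $\omega_z$ anticommutes with $\sS=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$, so a gauge transformation $I+O(1/k)$ reduces it to $O(1/k)$. Hence, uniformly on segments of bounded length along which $\omega$ is bounded in $C^2$,
\begin{equation}\label{wkb}
\hat P(z,z')=\exp\bigl(-ik(z-z')\sS\bigr)+O\bigl(|k|^{-1}e^{|\im(k(z-z'))|}\bigr).
\end{equation}

Fix an Abresch annulus $X^0$. Its solution $\omega^0$ has periods $\tau$ and $i\tau'$. Let $\mu^{\pm1}$ be the eigenvalues of $M^0$. Define $\sigma(\lambda)\ge0$ by requiring that the eigenvalues of $P^0(z+i\tau',z)$ have moduli $e^{\pm\sigma\tau'}$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{spec}
In the punctured unit disc, $\sigma>0$ off the real axis. The points with $\sigma>0$ and $\mu^2=1$ form a sequence of real numbers $\lambda_1,\lambda_2,\dots$ At each of them $d\mu/d\lambda\ne0$, and these derivatives tend to infinity. For large $n$ the number $k_n=1/(4\sqrt{\lambda_n})$ is real and equals $\pi n/\tau+O(1)$.
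\end{lemma}

\noindent{\bf Jost solutions.}
Where $\sigma>0$, the system of $\omega^0$ has a solution $\varphi^0$ of size $e^{\sigma y}$. It is unique up to a factor, and locally it can be chosen holomorphic in $\lambda$. It is a Floquet solution for both periods, and we let $\mu$ denote its multiplier for $\tau$. For each $n$ we fix a choice with $|\varphi^0(0,\lambda_n)|=1$.

Let $\omega$ be a solution on a half-plane $y<Y_0\le\infty$ which is asymptotic to $\omega^0$. The Volterra equation
\begin{equation}\label{volterra}
\varphi(iy)=\varphi^0(iy)-\int_{-\infty}^yP^0(iy,iu)\,(\alpha_\lambda-\alpha^0_\lambda)(\partial_y)\,\varphi(iu)\,du
\end{equation}
produces the unique solution $\varphi$ for $\omega$ with $\varphi-\varphi^0=o(e^{\sigma y})$ as $y\to-\infty$. The error is in fact $O(e^{(\sigma+\e)y})$, and $\varphi$ is holomorphic in $\lambda$. By uniqueness $\varphi(z+\tau)=\mu\varphi(z)$. For $\mu^2\ne1$ let $\chi$ be the solution with multiplier $\mu^{-1}$ and $\det(\varphi,\chi)=1$.

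Near $\lambda_n$ we use the coordinate $\beta_n=(\lambda-\lambda_n)/(1-\lambda_n\lambda)$, and a dot denotes $d/d\beta_n$ at $\lambda_n$. Choose a solution $\xi$, holomorphic in $\lambda$, with $\det(\varphi,\xi)=1$. Then $\xi(z+\tau)=\mu^{-1}\xi(z)+\gamma\varphi(z)$ with a holomorphic function $\gamma(\lambda)$, and $\chi=\xi+\gamma\varphi/(\mu^{-1}-\mu)$. By Lemma~\ref{spec}, $\chi$ has at most a simple pole at $\lambda_n$.

\begin{definition}
The scattering data of $\omega$ are the numbers $a_n\in\C$ for which $\chi-a_n\varphi/\beta_n$ is holomorphic at $\lambda_n$.
\end{definition}

They vanish for $\omega^0$, whose two Floquet solutions are holomorphic wherever $\sigma>0$. At $\lambda=\lambda_n$ we have $\gamma=-2\dot\mu a_n$, and therefore
\begin{equation}\label{jordan}
\|M(z)-\mu I\|=2\,|\dot\mu|\,|a_n|\,|\varphi(z)|^2 .
\end{equation}
Put $\sigma_n=\sigma(\lambda_n)$. For $Y<Y_0$ put $\|u\|_Y=\sup_{y\le Y}e^{-\e y}(|u|+|\nabla u|+|\nabla^2u|)$.

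\begin{lemma}\label{jost}
There are constants $y_1\le Y$ and $C$, depending only on $\omega^0$, $\e$, $Y$ and a bound for $\|\omega-\omega^0\|_Y$, such that the following hold for $|k|\ge C$.
\begin{enumerate}
\item If $|k|\tau/\pi\in\frac12+\Z$ and $\sigma>0$, then at the points $iy$ with $y\le y_1$ we have $|\hat\varphi-\hat\varphi^0|\le\frac12|\hat\varphi^0|$ and $|\hat\varphi||\hat\chi|\le C$.
\item If $k=k_n$, then $|\sigma_n-k_n|\le C$, and $n^{-C}\le e^{-\sigma_ny}|\varphi|\le n^C$ for $y\le Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the $k$-gauge. On the circles in (1) we have $C|\sin k\tau|\ge e^{|\im k|\tau}$. By \eqref{wkb} the eigenlines of $M$ and $M^0$ are then within $O(1/k)$ of those of $\sS$. This bounds $|\hat\varphi||\hat\chi|$. For $k=k_n$ the same holds for the eigenlines of $P^0(z+i\tau',z)$.

In both cases the two Floquet solutions of $\omega^0$ are thus uniformly transverse. The logarithmic $y$-derivatives of their norms are periodic and equal to $\pm\re k+O(1)$. So $\sigma=|\re k|+O(1)$, and these norms are comparable to multiples of $e^{\pm\sigma y}$, uniformly in $k$. By \eqref{kgauge} the perturbation in \eqref{volterra} is $O(e^{\e y})$, uniformly in $k$. This gives $|\hat\varphi-\hat\varphi^0|\le\frac12|\hat\varphi^0|$ on the imaginary axis for $y\le y_1$.

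For $k=k_n$, the estimate \eqref{wkb} carries the two-sided bound from $y_1$ up to $Y$, and to all $x$. Returning to the original gauge costs powers of $n$.
\end{proof}

\begin{proposition}\label{entire}
If $\omega$ is defined on the whole cylinder, then $|a_n|^{1/n}\to0$. If in addition the curvature is bounded, then $a_n=0$ for large $n$.
\end{proposition}

\begin{proof}
Fix any $Y$. By \eqref{wkb}, $\|M(iY)\|$ grows at most polynomially along the sequence $\lambda_n$. So \eqref{jordan} and Lemmas~\ref{spec} and~\ref{jost} give $\limsup|a_n|^{1/n}\le e^{-2\pi Y/\tau}$. This proves the first claim.

If the curvature is bounded, then $\omega$ is bounded in $C^2$ by Lemma~\ref{local}(2). Then \eqref{wkb} holds uniformly on all unit segments. For large $n$, the solution $\hat\varphi$ stays near the expanding eigenline of $\sS$ and tends to infinity as $y\to+\infty$. Since $M$ stays bounded, \eqref{jordan} forces $a_n=0$.
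\end{proof}

\begin{proposition}\label{unique}
Two solutions $\omega,\tilde\omega$ which are asymptotic to $\omega^0$ and have the same scattering data agree on their common half-plane.
\end{proposition}

\begin{proof}
Where $\sigma>0$ and $\mu^2\ne1$, define $R(z,\lambda)\in\mathrm{SL}_2(\C)$ by $R\varphi=\tilde\varphi$ and $R\chi=\tilde\chi$. This does not depend on the normalization of $\varphi^0$. Since $R$ maps $\chi-a_n\varphi/\beta_n$ to $\tilde\chi-a_n\tilde\varphi/\beta_n$, it is holomorphic at every $\lambda_n$.

Let $\e$ be a decay rate for both solutions. On the open set $\{\sigma<\e/2\}$, which contains the unit circle, the limit
$$\lim_{u\to-\infty}\tilde P(z,iu)\,P(iu,z)$$
exists locally uniformly, because the $u$-derivative decays exponentially. The limit has determinant one and conjugates $M$ to $\tilde M$. Where $\sigma>0$ it maps $\varphi$ to $\tilde\varphi$, so it agrees with $R$. Hence $R(z,\cdot)$ is holomorphic for $0<|\lambda|\le1$ and unitary for $|\lambda|=1$.

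Let $z=iy$ with $y$ very negative. By Lemma~\ref{jost}(1) and continuity, $R$ is bounded in the $k$-gauge on the circles $|k|\tau/\pi\in\frac12+\Z$. In the original gauge it is $O(|\lambda|^{-1/2})$ on these circles. So the singularity at $\lambda=0$ is removable. Now $R^{-1}$ is holomorphic on the disc and equals $R^*$ on its boundary. Therefore $R(iy,\cdot)$ is a constant unitary matrix.

We have $\tilde\alpha_\lambda=R\alpha_\lambda R^{-1}-dR\,R^{-1}$. Evaluate this on $\partial_y$ along the imaginary axis. The coefficient of $\lambda^{-1}$ gives $\tilde\omega=\omega$ and $R=\pm I$ there. The diagonal entries then give $\tilde\omega_x=\omega_x$. The two real analytic solutions have the same Cauchy data on a half-line, so they coincide.
\end{proof}

\section{Bubbletons on Abresch annuli}\label{sec:bub}

\noindent{\bf Simple factors.}
We recall the construction of \cite{TU} (see also \cite[\S6]{HKS1}). Let $0<|\lambda_*|<1$ and $\beta=(\lambda-\lambda_*)/(1-\bar\lambda_*\lambda)$. Let $L(z)$ be the line spanned by a solution of the linear system at $\lambda_*$, and let $\pi_L$ be the orthogonal projection onto it. Put
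$$g_L=\pi_L^\perp+\beta\,\pi_L .$$
The form $g_L\alpha_\lambda g_L^{-1}-dg_L\,g_L^{-1}$ has no pole at $\lambda_*$, because $L$ is parallel. By the unitary symmetry it has none at $1/\bar\lambda_*$. Choose $U(z)\in\mathrm{SU}_2$ so that $Ug_L|_{\lambda=0}$ is upper triangular, with a positive ratio of diagonal entries. Comparing coefficients at $\lambda=0$ and $\lambda=\infty$, and using flatness for the diagonal, one sees that $Ug_L$ transforms \eqref{lax} into a form of the same shape. The new solution of \eqref{sinh} is given by
\begin{equation}\label{dress}
e^{\tilde\omega}=e^\omega\,\frac{|g_Le_1|^2}{|\det g_L|}\Big|_{\lambda=0},\qquad e_1=(1,0)^t .
\end{equation}
It is smooth wherever $\omega$ is, and it has every common period of $\omega$ and $L$.

\begin{lemma}\label{add}
Let $\omega$ be asymptotic to $\omega^0$, and let $n\ge1$ and $b\in\C$. On the same domain there is a solution $\tilde\omega$, asymptotic to $\omega^0$, with $\tilde a_n=a_n-b$ and $\tilde a_j=a_j$ for $j\ne n$. It arises from $\omega$ by two simple factors at $\lambda_n$.

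Moreover, for $\e=1$ and each $Y$ there is a constant $C$ with the following property. If $\|\omega-\omega^0\|_Y\le1$, $n\ge C$ and $n^C|b|e^{2\sigma_nY}\le1$, then $\|\tilde\omega-\omega\|_Y\le n^C|b|e^{2\sigma_nY}$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_n$ and $\xi=\chi-a_n\varphi/\beta$. First apply $g_L$, where $L$ is the line of $\varphi(\cdot,\lambda_n)$. The solution $g_L(\xi+b\varphi/\beta)$ of the new system is holomorphic at $\lambda_n$. Its value there is
\begin{equation}\label{line}
\pi_L^\perp(\xi+b\dot\varphi)+b\varphi=(1+bw)\frac{\varphi^*}{|\varphi|^2}+b\varphi,\qquad w=\det(\varphi,\dot\varphi),\quad\varphi^*=(-\bar\varphi_2,\bar\varphi_1)^t.
\end{equation}
This vector never vanishes. The function $w$ is $\tau$-periodic, and so is the line $L_b$ spanned by \eqref{line}. Now apply $g_{L_b}$. Up to a unitary gauge and a scalar factor, the composition is
$$R=\beta^{-1}g_{L_b}g_L=(\pi_{L_b}+\beta^{-1}\pi_{L_b}^\perp)(\pi_L^\perp+\beta\pi_L).$$
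It has determinant one, and $e^{\tilde\omega}=e^\omega|Re_1|^2$ at $\lambda=0$.

We have $dw=-\det(\varphi,\dot\alpha\varphi)$, and $w\to0$ as $y\to-\infty$. So $w=O(e^{2\sigma_ny})$. By \eqref{line}, $L_b$ converges exponentially to $L^\perp$, and $R$ converges exponentially to $I$. Hence $\tilde\omega$ is asymptotic to $\omega^0$, and the unitary gauge $U$ can be taken periodic and convergent to $I$. It follows that $\tilde\varphi=UR\varphi$ and $\tilde\chi=UR\chi$.

At $\lambda_j$ with $j\ne n$ the matrix $R$ is holomorphic, so $\tilde a_j=a_j$. By the choice of $L_b$,
$$UR(\xi+b\varphi/\beta)=\tilde\chi-(a_n-b)\tilde\varphi/\beta$$
is holomorphic at $\lambda_n$. So $\tilde a_n=a_n-b$.

For the estimate, note that $1/\lambda_n$ and the $C^1$ norms of $\alpha_{\lambda_n}$ and $\dot\alpha$ are bounded by powers of $n$. By Lemma~\ref{jost}(2), the functions $|\varphi|^2$ and $w$ and their first two derivatives are at most $n^Ce^{2\sigma_ny}$ for $y\le Y$. The first two derivatives of $\varphi/|\varphi|$ are at most $n^C$. After increasing $C$, \eqref{line} bounds $R|_{\lambda=0}-I$ and its first two derivatives by $n^C|b|e^{2\sigma_ny}$. The estimate follows.
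\end{proof}

\noindent{\bf Infinitely many bubbletons.}

\begin{proposition}\label{exist}
Every sequence with $|a_n|^{1/n}\to0$ is the scattering data of a solution on the whole cylinder which is asymptotic to $\omega^0$.
\end{proposition}

\begin{proof}
Fix $Y$ and let $C$ be as in Lemma~\ref{add}. Since $\sigma_n=O(n)$, there is $n_0\ge C$ with
$$\sum_{n\ge n_0}n^C|a_n|e^{2\sigma_nY}\le1 .$$
Starting from $\omega^0$, apply Lemma~\ref{add} with $b=-a_n$ for $n=n_0,n_0+1,\dots$ in turn. By induction all these solutions satisfy $\|\omega-\omega^0\|_Y\le1$, and they form a Cauchy sequence for this norm. By \eqref{volterra} each scattering coefficient is continuous for this norm. So the limit is a solution on $y<Y$ with data $a_n$ for $n\ge n_0$ and $0$ for $n<n_0$.

Finitely many further applications of Lemma~\ref{add} give a solution on $y<Y$ with all the prescribed data. By Proposition~\ref{unique} the solutions obtained for different $Y$ agree, and together they define a solution on the cylinder.
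\end{proof}

As noted in Section~\ref{sec:pairs}, the corresponding immersion $(G,y)$ has period $\tau$. It is therefore a properly immersed minimal annulus, and after a rotation its lower end converges to $X^0$.

\medskip
\noindent{\bf Finitely many bubbletons.}

\begin{proposition}\label{poly}
If only finitely many $a_n$ are nonzero, then the upper end converges exponentially to an Abresch annulus.
\end{proposition}

\begin{proof}
By Lemma~\ref{add} and Proposition~\ref{unique}, $\omega$ arises from $\omega^0$ by finitely many simple factors at the points $\lambda_n$. It suffices to show that each such factor preserves the following property: the solution is asymptotic as $y\to+\infty$ to the solution $\omega^+$ of an Abresch annulus with periods $\tau,i\tau'$ and with the same function $\sigma$.

Since $\sigma_n>0$, every parallel line at $\lambda_n$ converges exponentially to one of the two Floquet lines of $\omega^+$. By \eqref{dress} the new solution is asymptotic to the transform of $\omega^+$ along that Floquet line. We show that this transform again belongs to an Abresch annulus.

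Move $\lambda_*$ from $\lambda_n$ towards $i$ through the open upper half-disc, where $\sigma>0$, and follow the Floquet line continuously. The transforms of $\omega^+$ form a continuous family of solutions with periods $\tau$ and $i\tau'$. Their monodromies are conjugate up to sign to those of $\omega^+$. So they have the same $\sigma$, and they define annuli with period $\tau$, since this only requires $M=\pm I$ at $\lambda=1$. As $|\lambda_*|\to1$ they tend to $\omega^+$ by \eqref{dress}, uniformly and hence smoothly.

In this family, being an Abresch annulus is a closed condition. By periodicity in $y$, embeddedness is an open condition. The two conditions are equivalent by part (1) of the Main Theorem, whose proof does not use this section. So they hold along the whole path.
\end{proof}

\appendix
\section{Spectrum of the Abresch annuli}\label{app}

The solutions of Abresch annuli are the solutions of \eqref{sinh} on the plane with $(\arctan\sinh\omega)_{xy}=0$, and they are doubly periodic \cite{Ab,H}. This condition is invariant under $z\mapsto iz$. So $\omega^0(iz)$ also belongs to an Abresch annulus, and we take its period as $\tau'$.

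The spectral data are computed in \cite[\S7]{HKS1} and recalled in the appendix of the arXiv version of \cite{HKS}. There are $\lambda_\pm\in(0,1]$ and $\lambda_0\in[\lambda_+,1]$ such that $d\ln\mu$ is a nonzero constant multiple of $b\,d\lambda/(\lambda^2\sqrt{a/\lambda})$, where
$$a=(\lambda-\lambda_+)(\lambda_+\lambda-1)(\lambda+\lambda_-)(\lambda_-\lambda+1),\qquad b=(1+\lambda)(\lambda-\lambda_0)(\lambda_0\lambda-1).$$
Moreover $\mu=\pm1$ at the simple roots of $a$. If $\lambda_+=1$ or $\lambda_-=1$, common factors cancel and the spectral genus drops.

\begin{proof}[Proof of Lemma~\ref{spec}]
The coordinate $E=\lambda+\lambda^{-1}$ identifies the punctured disc with $\C\setminus[-2,2]$. In this coordinate
\begin{equation}\label{dmu}
d\ln\mu=\mathrm{const}\cdot\frac{(E-E_0)\,dE}{\sqrt{(E-E_-)(E-2)(E-E_+)}},\qquad E_-\le-2,\quad2\le E_0\le E_+ .
\end{equation}
The constant is imaginary, since $|\mu|=1$ on $[-2,2]$. So $|\mu|=1$ on $[E_-,2]\cup[E_+,\infty)$. On the complement of this set, one branch of $\ln|\mu|$ is harmonic and equals $\frac\tau4|\im\sqrt E|+O(1)$. It has zero boundary values, so it is positive by the maximum principle. Thus
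$$|\mu|=1\quad\Longleftrightarrow\quad E\in[E_-,2]\cup[E_+,\infty).$$

We apply the same statement to $\omega^0(iz)$. By \eqref{kgauge} this substitution replaces $k$ by $ik$, and hence $E$ by $-E$. The monodromies along $\tau$ and $i\tau'$ commute and have the same eigenlines, so their eigenvalues have the same branch points. We obtain
$$\sigma=0\quad\Longleftrightarrow\quad E\in(-\infty,E_-]\cup[-2,E_+].$$
The points with $\sigma>0$ and $\mu^2=1$ therefore lie in $(E_-,-2)\cup(E_+,\infty)$, where \eqref{dmu} has no zero. Only finitely many lie in the first interval. On the second, $\im\ln\mu$ is monotone, and it equals $\pm k\tau+O(1)$ by \eqref{wkb}. This gives $k_n=\pi n/\tau+O(1)$. Finally \eqref{dmu} shows that $|d\mu/d\lambda|$ is of order $\lambda_n^{-3/2}$ at $\lambda_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} U.~Abresch, \emph{Constant mean curvature tori in terms of elliptic functions}, J. Reine Angew. Math. \textbf{374} (1987), 169--192.

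\bibitem{An} B.~Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. \textbf{16} (2012), 1413--1418.

\bibitem{Br1} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

\bibitem{Br2} S.~Brendle, \emph{Alexandrov immersed minimal tori in $S^3$}, Math. Res. Lett. \textbf{20} (2013), 459--464.

\bibitem{F} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. \textbf{83} (1966), 68--73.

\bibitem{Ga} M.~G.~Gasymov, \emph{Spectral analysis of a class of second-order non-self-adjoint differential operators}, Funct. Anal. Appl. \textbf{14} (1980), 11--15.

\bibitem{GT} F.~Gesztesy and G.~Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

\bibitem{H} L.~Hauswirth, \emph{Minimal surfaces of Riemann type in three-dimensional product manifolds}, Pacific J. Math. \textbf{224} (2006), 91--117.

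\bibitem{HKS1} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt, \emph{Finite type minimal annuli in $\SY^2\times\R$}, Illinois J. Math. \textbf{57} (2013), 697--741.

\bibitem{HKS3} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt, \emph{Mean-convex Alexandrov embedded constant mean curvature tori in the 3-sphere}, Proc. Lond. Math. Soc. \textbf{112} (2016), 588--622.

\bibitem{HKS} L.~Hauswirth, M.~Kilian and M.~U.~Schmidt, \emph{Properly embedded minimal annuli in $\SY^2\times\R$}, J. Integrable Syst. \textbf{5} (2020), xyaa005; arXiv:1210.5953.

\bibitem{HW} D.~Hoffman and B.~White, \emph{Axial minimal surfaces in $S^2\times R$ are helicoidal}, J. Differential Geom. \textbf{87} (2011), 515--523.

\bibitem{LO} R.~Langevin and J.~O'Hara, \emph{Conformally invariant energies of knots}, J. Inst. Math. Jussieu \textbf{4} (2005), 219--280.

\bibitem{MRstable} W.~H.~Meeks III and H.~Rosenberg, \emph{Stable minimal surfaces in $M\times\R$}, J. Differential Geom. \textbf{68} (2004), 515--534.

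\bibitem{MR} W.~H.~Meeks III and H.~Rosenberg, \emph{The theory of minimal surfaces in $M\times\R$}, Comment. Math. Helv. \textbf{80} (2005), 811--858.

\bibitem{MRlam} W.~H.~Meeks III and H.~Rosenberg, \emph{The minimal lamination closure theorem}, Duke Math. J. \textbf{133} (2006), 467--497.

\bibitem{PR} R.~Pedrosa and M.~Ritor\'e, \emph{Isoperimetric domains in the Riemannian product of a circle with a simply connected space form and applications to free boundary problems}, Indiana Univ. Math. J. \textbf{48} (1999), 1357--1394.

\bibitem{R} H.~Rosenberg, \emph{Minimal surfaces in $M^2\times\R$}, Illinois J. Math. \textbf{46} (2002), 1177--1195.

\bibitem{Sh} I.~Shafrir, \emph{A sup+inf inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 159--164.

\bibitem{SW} I.~Sterling and H.~C.~Wente, \emph{Existence and classification of constant mean curvature multibubbletons of finite and infinite type}, Indiana Univ. Math. J. \textbf{42} (1993), 1239--1266.

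\bibitem{TU} C.-L.~Terng and K.~Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

\end{thebibliography}

\end{document}
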